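# Short proofs of the Ginzburg–Schedler theorems on wheeled differential operators and BV structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg and Schedler proved two structure theorems for a smooth associative algebra $A$. The first identifies the differential operators on the Fock wheelgebra $\mathcal F(A)$. The second builds BV operators from torsion-free connections with trace-free curvature. We give short, self-contained proofs of both. The first theorem follows from Euler's identity for homogeneous functions. The curvature formula in the second follows from contracting the Bianchi identity.

## 1. The theorems

Let $A$ be a unital algebra over a field of characteristic zero. Assume that $A$ is *smooth*: the bimodule $\Omega=\Omega^1A$ is finitely generated and projective. Let $\Theta=\operatorname{Hom}_{A^e}(\Omega,A\otimes A)$ be the bimodule of double derivations. We write $\xi(\omega)=\xi(\omega)'\otimes\xi(\omega)''$ and $\xi(a)=\xi(da)$. The bimodule structure is
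$$(a\xi b)(\omega)=\xi(\omega)'b\otimes a\,\xi(\omega)''.$$

Put $F=\mathcal F(A)$. Write $S$ for $\mathcal F(T_A\Theta)$ with $\Theta$ even, and $P$ for $\mathcal F(T_A\Theta)$ with $\Theta$ odd. Both are graded by the number of letters from $\Theta$. Their common degree-one part $L$ is the Lie wheelgebroid $\mathcal W\mathbb D\mathrm{er}(A)$ of [GS]. All definitions are recalled below.

**Theorem A** ([GS, Theorem 3.6.7]). *The wheelgebra $\mathcal D$ of differential operators on $F$ is canonically isomorphic to the enveloping wheelgebra $U$ of $L$. Moreover, $\operatorname{gr}\mathcal D\cong S$ as Poisson wheelgebras.*

**Theorem B** ([GS, §5.6]). *Let $\nabla$ be a torsion-free bimodule connection on $\Theta$.*

*(i) The operator $D=D_\nabla$ on $P$ commutes with contractions, has order $\le2$ and degree $-1$, and generates the Schouten bracket:*
$$D(qr)-D(q)\,r-(-1)^{|q|}q\,D(r)=(-1)^{|q|+1}\{q,r\}.\tag{1}$$

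*(ii) The curvature $\nabla^2$ is a bimodule map on $\Theta$, and $D_\nabla^2=\mathsf i_{\operatorname{tr}\nabla^2}$.*

*(iii) Invert $1+\operatorname{rk}$, where $\operatorname{rk}\in F$ is the rank of $\Theta$. Then (i) and (ii) hold for torsion-free generalized connections. Every operator of wheeled degree $0$, order $\le 2$ and degree $-1$ satisfying (1) comes from such a connection. Two such connections give the same operator if and only if they have the same divergence. Finally, $D_\nabla^2=0$ if and only if $\operatorname{tr}\nabla^2=0$.*

The sign in (ii) refers to the convention $\mathsf i_{\omega\omega'}=\mathsf i_\omega\mathsf i_{\omega'}$. The degree in (iii) is misprinted as $-2$ in [GS]. Finite generation of $\Omega$ is also needed in the original proof of Theorem A, which uses $\operatorname{Der}(A,M)\cong\Theta\otimes_{A^e}M$.

### Previous work

The proofs in [GS] are the only ones I know in this generality.

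- For Theorem A, they identify principal symbols with multiderivations, construct an operator with each symbol, and compare brackets. The statement about $U$ is left to the reader.
- For Theorem B, they first prove a torsion formula by a long computation (§4.5). They then treat the commutative case using the Jacobi identity and a dual-basis computation (§§5.1, 5.8). Finally, they list the changes needed in the wheeled case (§5.9).

Fernández and Herscovich [FH] showed that wheelspaces do not form a monoidal category as claimed in [GS], and supplied new foundations. They also proved the universal property of $\mathcal F$ and the isomorphism $L\cong\operatorname{Der}F$, which is the order-one case of Theorem A. Safonkin [S] transfers identities from representation schemes. That method sees $F$ only modulo the elements that vanish in every finite-dimensional representation. Taniguchi [T] shows that the divergence of a flat connection is a cocycle on ordinary derivations. The commutative version of Theorem B is due to Koszul [K]; see also [H, X].

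### What is new

The contribution is the two proofs. Both assertions of Theorem A follow from one induction, with no PBW theorem and no classification of multiderivations. The formula for $D_\nabla^2$ is proved directly in the wheeled setting and in all degrees at once. It needs neither the Jacobi identity for the Schouten bracket nor a bound on the order of $D_\nabla^2$.

We take only definitions from [GS], and we use no monoidal structure on wheelspaces. The notation is Penrose's abstract index notation [P], used for wheeled PROPs in [DM]. Formula (3) below is Van den Bergh's [V]. Our way of squaring $D_\nabla$ is modelled on Lichnerowicz's computation for the Dirac operator.

## 2. Index notation

**Legs.** An element of a wheelspace has $m$ inputs and $m$ outputs. We name them by sets $I,J$ of labels and call them its row and column *legs*. Write $W(I,J)$ for the space of elements with these legs. Permutations now act by renaming legs.

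In a wheelgebra, elements with disjoint legs can be multiplied. The product is associative and commutes with renaming and contraction in each factor. Commutativity reads $fg=(-1)^{|f||g|}gf$.

An *operator with legs* $(I,J)$ is a family of linear maps
$$W(I',J')\to W(I\sqcup I',J\sqcup J')$$
commuting with renaming and contraction of the legs in $I',J'$. Operators form a wheelgebra under composition. All elements and operators below may have legs, and all commutators and derivations are graded.

A label that occurs in a formula both as a row leg and as a column leg is contracted: evaluate the formula with distinct labels, then contract. This is unambiguous, because contractions commute with one another, with products and with operators. So the usual rules for products, commutators and derivations apply, and contracted labels may be renamed.

**The Fock wheelgebra.** For a superalgebra $B$, the wheelgebra $\mathcal F(B)$ is spanned by monomials in supercommuting symbols $b_{ij}$, linear in $b\in B$. Contracted labels are allowed, and the only further relation is
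$$a_{iu}b_{uj}=(ab)_{ij}.\tag{2}$$

To see that this is the definition in [GS, §3.2], note that the factors of a monomial link up along contracted labels into paths and cycles. Multiply along each path and each cycle. The result is unchanged by (2), and the only choice involved is a starting point on each cycle. Hence
$$\mathcal F(B)(I,J)=\bigoplus_{I\xrightarrow{\sim}J}B^{\otimes I}\otimes\operatorname{Sym}(B/[B,B]),$$
as in [GS].

The presentation gives an **extension principle**: a derivation of $\mathcal F(B)$, or a morphism to a commutative wheelgebra, is uniquely specified by values on the $b_{ij}$ that are linear in $b$ and respect (2). For $B=T_AM$, it suffices to give values on $A$ and $M$ that respect the product of $A$ and its two actions on $M$.

**Vector fields.** We call elements $f\in F$ functions, elements $X,Y\in L$ vector fields, and elements of $\mathcal F(T_A\Omega)$, with $\Omega$ odd, forms. The differential $d$ extends to forms. The formula
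$$\langle\xi_{ij},\omega_{uv}\rangle=\xi(\omega)'_{uj}\,\xi(\omega)''_{iv}\tag{3}$$
respects both bimodule structures. It therefore extends to an $F$-bilinear pairing of vector fields with one-forms. Vector fields act on $F$ as derivations by $X(f)=\langle X,df\rangle$.

Choose finitely many $x^s\in A$ whose differentials generate $\Omega$. By projectivity there are $\xi_s\in\Theta$ such that, for all $\omega\in\Omega$ and $\xi\in\Theta$,
$$\omega=\sum_s\xi_s(\omega)'\,dx^s\,\xi_s(\omega)'',\qquad \xi=\sum_s\xi(x^s)''\,\xi_s\,\xi(x^s)'.$$
The second identity follows by applying $\xi$ to the first. This is our only use of smoothness.

For $\alpha=(s,u,v)$ put $x^\alpha=(x^s)_{uv}$ and $p_\alpha=(\xi_s)_{vu}$. A repeated Greek index means summation over $s$ and contraction of $u$ and $v$. By (3), the two identities become
$$\omega=\langle p_\alpha,\omega\rangle\,dx^\alpha,\qquad X=X(x^\alpha)\,p_\alpha.\tag{4}$$
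By $F$-linearity they hold for all one-forms and vector fields.

Every derivation $\delta$ from $F$ to a unital $F$-module satisfies the chain rule
$$\delta(f)=p_\alpha(f)\,\delta(x^\alpha).\tag{5}$$
Here *unital* means that contracting with $1_{ij}$ only renames a leg. This holds in $F$, hence also for operators on $F$.

To prove (5), note that both sides are derivations in $f$, so we may take $f=a_{ij}$. The map $a\mapsto\delta(a_{ij})$ is an ordinary derivation into a bimodule, with $A$ acting on the legs $i,j$. It factors through $\Omega$, and (5) is the image of the dual-basis formula for $da$.

By (4) and (5), **$L$ is exactly the space of derivations of $F$**. In particular it is closed under commutators.

**The brackets.** The Poisson bracket on $S$ and the Schouten bracket on $P$ are derivations in each argument, and skew-symmetric in the appropriate graded sense. They are determined by
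$$\{f,g\}=0,\qquad\{X,f\}=X(f),\qquad\{X,Y\}=[X,Y]\qquad(f,g\in F),\tag{6}$$
where $[X,Y]$ is the commutator of derivations of $F$.

Indeed, [GS] defines them by $\{b_{ij},c_{kl}\}=\{\!\{b,c\}\!\}'_{kj}\{\!\{b,c\}\!\}''_{il}$, using Van den Bergh's double bracket. The first two rules in (6) are $\{\!\{a,b\}\!\}=0$ and $\{\!\{\xi,a\}\!\}=\xi(a)$. For the third, applying (3) twice gives
$$[\xi_{ij},\eta_{kl}](a_{uv})=\big((\xi\otimes1)\eta a-(1\otimes\eta)\xi a\big)_{uj,il,kv}+\big((1\otimes\xi)\eta a-(\eta\otimes1)\xi a\big)_{ul,kj,iv},$$
where the subscripts label the three tensor factors. These two terms are the definitions of the two components of $\{\!\{\xi,\eta\}\!\}$.

## 3. Proof of Theorem A

Let $\mathcal D_{-1}=0$. Let $\mathcal D_n$ consist of the operators $Q$ on $F$ with $[Q,f]\in\mathcal D_{n-1}$ for all $f\in F$, and put $\mathcal D=\bigcup_n\mathcal D_n$. Evaluating the defining identities at the unit gives
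$$\mathcal D_0=F,\qquad \mathcal D_1=F\oplus\operatorname{Der}F=F\oplus L.$$
The Leibniz and Jacobi identities for commutators give, by induction on $m+n$,
$$\mathcal D_m\mathcal D_n\subset\mathcal D_{m+n},\qquad[\mathcal D_m,\mathcal D_n]\subset\mathcal D_{m+n-1}.$$
Thus $G=\operatorname{gr}\mathcal D$ is a Poisson wheelgebra with $G_0=F$ and $G_1=L$, and its bracket satisfies (6). By the definition of order, an element of $G_n$ with $n\ge1$ vanishes if its bracket with every function vanishes.

**Euler's identity.** *For $g\in G_n$,*
$$p_\alpha\{g,x^\alpha\}=ng.\tag{7}$$

*Proof.* This is clear for $n=0$. Let $n\geq1$ and $f\in F$. Since $\{x^\alpha,f\}=0$,
$$\big\{p_\alpha\{g,x^\alpha\},f\big\}=p_\alpha(f)\{g,x^\alpha\}+p_\alpha\big\{\{g,f\},x^\alpha\big\}=\{g,f\}+(n-1)\{g,f\}.$$
The last step uses (5) for the derivation $\{g,-\}$, and the induction hypothesis for $\{g,f\}$. So the two sides of (7) have the same bracket with every function, and hence are equal. ∎

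The enveloping wheelgebra $U$ is generated by $F$ and $L$. Its relations are the product and unit of $F$, the $F$-module structure of $L$, and
$$Xf-fX=X(f),\qquad XY-YX=[X,Y].$$
These hold in $\mathcal D$, so there is a canonical map $U\to\mathcal D$.

Filter $U$ by the number of factors from $L$. Then $\operatorname{gr}U$ is commutative and generated by the images of $F$ and $L$. The extension principle gives graded morphisms
$$S\twoheadrightarrow\operatorname{gr}U\to G,$$
whose composite $\varphi$ is the identity on $F$ and $L$.

Let $\mathsf i^\alpha$ be the derivation of $S$ that kills $F$ and sends $X$ to $X(x^\alpha)$. For $h\in S_n$,
$$p_\alpha\,\mathsf i^\alpha h=nh,\qquad\varphi(\mathsf i^\alpha h)=\{\varphi(h),x^\alpha\}.$$
Each of these is an equality of derivations that holds on $F$ and $L$, by (4) and (6).

Let $n\ge1$, and suppose that $\varphi$ is bijective in degree $n-1$.

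- If $h\in S_n$ and $\varphi(h)=0$, then $\mathsf i^\alpha h=0$. Hence $nh=0$.
- If $g\in G_n$, write $\{g,x^\alpha\}=\varphi(h^\alpha)$. Then $g=\varphi(p_\alpha h^\alpha/n)$ by (7).

So $\varphi$ is an isomorphism. It preserves brackets, because both brackets satisfy (6). Since $S\to\operatorname{gr}U$ is surjective, $\operatorname{gr}U\to G$ is an isomorphism too. Hence so is $U\to\mathcal D$. ∎

## 4. Proof of Theorem B

### Definitions

We work in $E=\mathcal F(T_A(\Theta\oplus\Omega))$, with $\Theta$ and $\Omega$ both odd. It contains $P$ and the forms.

For a one-form $\omega$ and a vector field $X$, define odd derivations $\mathsf i_\omega$ and $\mathsf j_X$ of $E$ as follows: $\mathsf i_\omega$ kills all forms, $\mathsf j_X$ kills $P$, and
$$\mathsf i_\omega X=\mathsf j_X\omega=\langle X,\omega\rangle.$$
These derivations all anticommute, as one sees on generators. Put $\mathsf i^\alpha=\mathsf i_{dx^\alpha}$ and $\mathsf j_\alpha=\mathsf j_{p_\alpha}$. By (4),
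$$\delta=\delta(p_\gamma)\,\mathsf i^\gamma\quad\text{for every derivation }\delta:P\to E\text{ that kills }F.\tag{8}$$

The canonical element is $\iota=dx^\alpha p_\alpha$. Contraction with it is $\Lambda=\mathsf i^\alpha\mathsf j_\alpha$, the signed sum over all ways of pairing a letter from $\Omega$ with a letter from $\Theta$. The rank is $\operatorname{rk}=\Lambda\iota$.

Total contraction $c:E\to P$ is given by $c(z)=\Lambda^mz/m!$ when $z$ has $m$ letters from $\Omega$. For such $z$ we have $\Lambda^{m+1}z=0$. Also $[\Lambda,\omega]=\mathsf i_\omega$ by (4), and $\mathsf i_\omega$ commutes with $\Lambda$. Therefore
$$c(\omega z)=\mathsf i_\omega c(z)=c(\mathsf i_\omega z).\tag{9}$$
For any form $\rho$ and any $q\in P$, put $\mathsf i_\rho q=c(\rho q)$.

A *generalized connection* is a pair of maps $\nabla_\ell,\nabla_r$ from $\Theta$ to the part of $E(\{i\},\{j\})$ with one letter from each of $\Omega$ and $\Theta$, such that
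$$\nabla_\ell(a\xi b)=a\nabla_\ell(\xi)b+da\,\xi b,\qquad\nabla_r(a\xi b)=a\nabla_r(\xi)b+a\xi\,db.$$
It is a *bimodule connection* if these maps take values in $\Omega\otimes_A\Theta$ and $\Theta\otimes_A\Omega$, respectively. We treat both kinds at once.

By the extension principle, $d$ on forms and $\nabla_\ell-\nabla_r$ on $\Theta$ define an odd derivation $\nabla$ of $E$. In [GS], letters from $\Theta$ commute with letters from $\Omega$, so the sum $\nabla_\ell+\nabla_r$ appears instead. The two conventions agree once forms are written on the left.

Put $\nabla_X=\mathsf j_X\nabla|_P$ and $\nabla_\alpha=\nabla_{p_\alpha}$. Each $\nabla_X$ is an even derivation of $P$ extending $X$, and $\nabla q=dx^\alpha\nabla_\alpha q$ by (4). The remaining definitions of [GS] read
$$D_\nabla=c\nabla|_P=\mathsf i^\alpha\nabla_\alpha,\qquad \operatorname{div}\nabla=D_\nabla|_L,\qquad \operatorname{tr}\nabla^2=\mathsf i^\gamma\nabla^2p_\gamma,$$
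and the torsion is
$$\tau=\nabla\iota=-dx^\alpha\,\nabla p_\alpha.$$

Assume from now on that $\tau=0$, and write $D=D_\nabla$. Expanding $X$ and $Y$ by (4) gives
$$\nabla_XY-\nabla_YX-[X,Y]=Y(x^\alpha)\nabla_Xp_\alpha-X(x^\alpha)\nabla_Yp_\alpha=\mathsf j_Y\mathsf j_X\tau=0.\tag{10}$$

### Proof of (i)

The operator $D=\mathsf i^\alpha\nabla_\alpha$ is a contracted product of two derivations, of degrees $-1$ and $0$. So it commutes with contractions and has order $\le2$ and degree $-1$. The left side of (1) equals
$$(\mathsf i^\alpha q)(\nabla_\alpha r)+(-1)^{|q|}(\nabla_\alpha q)(\mathsf i^\alpha r).$$
Like the right side, this is supersymmetric and a derivation in each argument. On the pairs $(f,g)$, $(X,f)$ and $(X,Y)$ it takes the values $0$, $X(f)$ and $\nabla_XY-\nabla_YX=[X,Y]$. By (6), the two sides agree. ∎

### Proof of (ii)

As the square of an odd derivation, $\nabla^2$ is a derivation. It kills all forms, including functions. In particular it is a bimodule map on $\Theta$.

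**Step 1: $D^2q=c(\nabla^2q)$ for $q\in P$.** The derivation $[\nabla_\alpha,\mathsf i^\beta]$ kills $F$. So (8) gives
$$D\mathsf i^\beta+\mathsf i^\beta D=\mathsf i^\alpha[\nabla_\alpha,\mathsf i^\beta]=\Big(p_\alpha\big(p_\gamma(x^\beta)\big)-(\nabla_\alpha p_\gamma)(x^\beta)\Big)\,\mathsf i^\alpha\mathsf i^\gamma=0.$$
The last equality holds because the coefficient is symmetric in $\alpha,\gamma$ by (10), while $\mathsf i^\alpha\mathsf i^\gamma$ is antisymmetric. Using (9), we get
$$D^2q=D\,\mathsf i^\beta\nabla_\beta q=-\mathsf i^\beta c(\nabla\nabla_\beta q)=c\big(\nabla(dx^\beta\nabla_\beta q)\big)=c(\nabla^2q).$$

**Step 2: contract the Bianchi identity.** Put $R_\gamma=\nabla^2p_\gamma$, an odd element of $E$. Then $\nabla^2q=R_\gamma\,\mathsf i^\gamma q$ by (8). The Bianchi identity is
$$dx^\gamma R_\gamma=\nabla^2\iota=\nabla\tau=0.$$
Multiply it by $q$, apply $c$, and use (9):
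$$0=c(dx^\gamma R_\gamma q)=c\big(\mathsf i^\gamma(R_\gamma q)\big)=c\big((\mathsf i^\gamma R_\gamma)\,q\big)-c(R_\gamma\,\mathsf i^\gamma q)=\mathsf i_{\operatorname{tr}\nabla^2}\,q-D^2q.\qquad∎$$

### Proof of (iii)

The element $1+\operatorname{rk}$ is even and has no legs, so inverting it is ordinary localization of each space $E(I,J)$. Derivations extend by the quotient rule, and the proofs of (i) and (ii) apply unchanged.

**Flatness.** Every two-form $\rho$ satisfies
$$2\rho=\mathsf i_\rho(p_\alpha p_\beta)\,dx^\beta dx^\alpha.$$
It suffices to check this for $\rho=\omega\omega'$, where it follows from (4). So $\mathsf i_\rho=0$ forces $\rho=0$. By (ii), $D_\nabla^2=0$ if and only if $\operatorname{tr}\nabla^2=0$.

**Divergence.** Two operators of degree $-1$ satisfying (1) differ by a derivation, which kills $F$ for degree reasons. By (8), they are equal if and only if they agree on $L$. This proves the assertion about divergences.

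**Existence.** Define a bimodule connection by
$$\nabla^0_\ell\xi=\sum_sd\big(\xi(x^s)''\big)\,\xi_s\,\xi(x^s)',\qquad\nabla^0_r\xi=\sum_s\xi(x^s)''\,\xi_s\,d\big(\xi(x^s)'\big).$$
In index notation, $\nabla^0X=d(X(x^\beta))\,p_\beta$. Its torsion is
$$-dx^\alpha\,d\big(p_\alpha(x^\beta)\big)\,p_\beta=d(dx^\beta)\,p_\beta=0.$$

Let $D'$ be an operator of degree $-1$ without legs that satisfies (1). By (8), $D'-D_{\nabla^0}$ is contraction with a one-form without legs. Write this one-form as $(1+\operatorname{rk})\theta$.

Add the bimodule maps $\xi\mapsto\theta\xi$ and $\xi\mapsto-\langle\xi,\theta\rangle\iota$ to $\nabla^0_\ell$ and $\nabla^0_r$, respectively. This is the classical projective change of connection, also used in [GS]. It gives a generalized connection with
$$\nabla X=\nabla^0X+\theta X+\langle X,\theta\rangle\,\iota.$$
Its torsion is
$$-dx^\alpha\big(\theta p_\alpha+\langle p_\alpha,\theta\rangle\iota\big)=\theta\iota-\theta\iota=0.$$
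Applying $\Lambda$ to the formula for $\nabla X$ gives
$$D_\nabla X=D_{\nabla^0}X+(1+\operatorname{rk})\langle X,\theta\rangle=D'X.$$
So $D_\nabla$ and $D'$ both satisfy (1) and agree on $L$. Hence $D_\nabla=D'$. ∎
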